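\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Minimal log discrepancies outside the toric range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov asked whether a log terminal singularity can have a minimal log
discrepancy which no cyclic quotient singularity of the same dimension has.
We show that this happens for non-canonical singularities in every dimension
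$n\geq 8$: infinitely many numbers in $(0,1)$ are minimal log discrepancies of
isolated $n$-dimensional singularities, but not of any toric pair of dimension
at most $n$ with standard coefficients. We also show that the gap below $1$ is
not governed by Sylvester's sequence. For $n\geq 12$ it is smaller than the
sharp bound for these toric pairs, and for $n\geq 19$ it is smaller than the
$\frac{11}{10}$-th power of that bound.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over the complex numbers. A basic
problem in birational geometry is to describe the set of minimal log
discrepancies in a fixed dimension. Shokurov conjectured that this set satisfies
the ascending chain condition (ACC). He proved that the version of this
conjecture for pairs, together with lower semicontinuity, implies termination of
flips \cite{Sh04}, and a proof of lower semicontinuity has recently been given
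by Landi \cite{La26}. The ACC is known for toric varieties by Borisov
\cite{Bo97} and for toric pairs by Ambro \cite{Am06}. It is therefore natural to
ask whether toric singularities already produce all possible values.

\begin{ques}[{Borisov \cite[\S 3, Question 3]{Bo97}}]\label{ques:borisov}
Does some log terminal singularity have a minimal log discrepancy different from
that of every cyclic quotient singularity of the same dimension?
\end{ques}

For values larger than $1$ the question is sensitive to conventions. Borisov
takes the minimum over all divisors lying over the singular locus. With this
convention an $n$-dimensional cyclic quotient has minimal log discrepancy at
most $n/2$, so for $n\geq 3$ the ordinary double point, with value $n-1$, is an
example for a trivial reason. It is no longer an example if minimal log
discrepancies are taken at points, as is now usual, because
$\frac12(1,1,0,\dots,0)$ has the value $n-1$ at the origin. We consider the
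question for non-canonical singularities, where there is no such shortcut, and
we exclude the toric values under both conventions.

The earlier results that we know of all point towards toric values. Quotients by
arbitrary finite groups, and in particular klt surface singularities, give no
new values (see \cite{NS22}). Singular terminal threefold points have the toric
values $1+1/r$ \cite{Ka92,Ma96}. For non-canonical threefolds, Jiang
\cite{Ji21} proved that there is a gap below $1$. Liu and Xiao \cite{LX21}
showed that the largest value of $\mld(X)$ below $1$ is $12/13$, which is
attained by $\frac1{13}(3,4,5)$. Liu and Luo \cite{LL22} showed that the largest
accumulation point below $1$ is $5/6$, which is a limit of toric values. Our
main result says that this pattern breaks down in higher dimensions.

\begin{thm}\label{thm1}
Let $n\geq 8$. There are infinitely many rational numbers $0<\alpha<1$ with the
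following two properties.

(1) There is an $n$-dimensional klt variety $X$ with a single singular point $o$
such that $\mld(X)=\mld(X\ni o)=\alpha$.

(2) If $(T,B)$ is a toric pair of dimension at most $n$ with standard
coefficients, then $\mld(T\ni x,B)\neq\alpha$ for every (not necessarily closed)
point $x\in T$.
\end{thm}

Here $\mld(X)$ is the minimum of the log discrepancies of all exceptional
divisors over $X$, and the standard coefficients are the numbers $1-1/l$ with
$l\in\Z_{>0}$.

\begin{rem}
Borisov expected an example to exist, possibly already in dimension three. We do
not know whether there are non-canonical examples in dimensions
$3\leq n\leq 7$.
\end{rem}

The singularities in Theorem \ref{thm1} are explicit. For a positive integer $q$
put
\begin{equation}\label{eq:u}
u_{1,q}=q,\qquad u_{i+1,q}=u_{i,q}(u_{i,q}+1).
\end{equation}
These sequences are familiar from extremal problems for lattice polytopes and
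toric Fano varieties \cite{LZ91,Am16}. We write $u_i=u_{i,1}$, so that
$u_i+1=2,3,7,43,\dots$ is Sylvester's sequence. We also put
\begin{equation}\label{eq:aP}
a_i=u_{i,66}+1,\qquad P_m=a_1a_2\cdots a_m.
\end{equation}

\begin{exa}\label{exa}
We have $a_1=67$, $a_2=4423$, $a_3=19558507$ and $a_4=382535176510543$. Let
$P=P_4$ and let $r>P$ be a prime. Let $X$ be the quotient of the hypersurface
\[
z_1^2+z_2^3+z_3^{11}+z_3z_4^{12}
+x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+x_4^{a_4}+y^{67r-66}=0
\]
in $\A^9$ by the group $\mu_r$ acting with weights
\[
\Big(33P,\,22P,\,6P,\,5P,\,\frac{66P}{a_1},\dots,\frac{66P}{a_4},\,-P\Big).
\]
Then $X$ is an $8$-dimensional klt variety with an isolated singularity, and
$\mld(X)=1-\lfloor r/P\rfloor/r$. This number has property (2) of Theorem
\ref{thm1} whenever $r>(2u_8)^8$.
\end{exa}

The next problem is the size of the gap below $1$. The $1$-gap conjecture
\cite[Conjecture 1.2]{Ji21} predicts that $1-\mld(X)$ has a positive lower bound
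on non-canonical varieties of dimension $n$. For toric pairs with standard
coefficients the sharp bound is $1/u_{n+1}$ (see Lemma \ref{toric}). Liu and
Shokurov \cite[\S 1]{LS23} asked whether the gap in dimension $n$ equals the
first gap of global log canonical thresholds in dimension $n-1$. Esser and
Totaro \cite[\S 6]{ET23} constructed Calabi--Yau pairs which conjecturally attain
the latter gap. Their values are $1/13$, $1/311$, $1/677785$ for $n=3,4,5$, and
in general they are of the order of $1/u_{n+1}$. As far as we know, no smaller
order of magnitude has been found for minimal log discrepancies. We improve on
it by a fixed power.

\begin{thm}\label{thm2}
For every $n\geq 12$ there is an $n$-dimensional klt variety $X$ with a single
singular point $o$ such that
\[
\mld(X)=\mld(X\ni o)=1-\frac1r
\]
for an integer $r>u_{n+1}$. If $n\geq 19$, one can arrange that
$r>u_{n+1}^{11/10}$.
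\end{thm}

Both theorems come from the following general construction. At the cost of $m+3$
extra dimensions, it removes from a cyclic quotient singularity all lattice
points whose first coordinate is at most $1-1/P_m$. For a real vector $\lambda$
we denote by $|\lambda|$ the sum of its coordinates.

\begin{thm}\label{thmtech}
Let $m\geq1$, $k\geq0$, $r\geq 2$ and $e_0,\dots,e_k$ be integers. Put
\begin{gather*}
\Lambda=\Z^{k+1}+\Z\cdot\tfrac1r(e_0,\dots,e_k),\\
S=\{(\lambda_0,\dots,\lambda_k)\in\Lambda\mid
\lambda_0>1-1/P_m,\ \lambda_j>0\text{ for }1\leq j\leq k\}.
\end{gather*}
Assume that
\begin{itemize}
\item $r$ is coprime to $330\,P_m\,e_0\cdots e_k$, and
\item $\alpha:=\min\{|\lambda|\mid\lambda\in S\}<1$.
\end{itemize}
Then there is a klt variety $X$ of dimension $m+k+4$, the quotient of an affine
hypersurface by $\mu_r$, which has a single singular point $o$ and satisfies
\[
\mld(X)=\mld(X\ni o)=\alpha .
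\]
\end{thm}

\subsection*{Idea of the proof of Theorem \ref{thmtech}}
The polynomial $h=z_1^2+z_2^3+z_3^{11}+z_3z_4^{12}$ defines the K3 surface of
degree $66$ in $\mathbb P(33,22,6,5)$, which has the largest degree in Reid's
list of $95$ families (see \cite{IF00}). The only toric log canonical place of
$(\A^4,\{h=0\})$ over the origin has multiplicity $66$ along $h$. As a result,
pulling back the fibration $h\colon\A^4\to\A^1$ by a function on a base
multiplies certain small log discrepancies of the base by $66$, and it adds only
three dimensions. Three steps of Sylvester's sequence give only the factor $42$.
Every further dimension roughly squares the factor, so the difference between
$66$ and $42$ eventually changes the exponent.

The pullback has good log discrepancies only over the origin, and bad ones over
the rest of the fibre $\{h=0\}$. To remove the bad ones, we add one more
coordinate and divide by a cyclic group which acts freely away from the origin.
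An extra coordinate is used in a similar way in Borisov's construction of toric
accumulation points \cite[Theorem 2.2]{Bo97}.

\section{Preliminaries}

Our conventions on singularities of pairs are those of \cite{KM98}, and our
reference for toric varieties is \cite{Fu93}.

\subsection{Minimal log discrepancies}
Let $(X,B)$ be a klt pair. The log discrepancy of a prime divisor $E$ over $X$
is denoted by $a(E,X,B)$. For a point $x\in X$ of positive codimension,
$\mld(X\ni x,B)$ is the minimum of $a(E,X,B)$ over all $E$ with center
$\overline x$. We omit $B$ when it is zero.

Suppose that $(T,B)$ is a klt toric pair with lattice $N$, and that $x$ lies in
the orbit $O(\sigma)$ of a cone $\sigma$. Let $A$ be the linear function on
$\sigma$ whose value on the primitive generator of each ray is $1-b$, where $b$
is the corresponding coefficient of $B$. By \cite[\S 4]{Am99},
\begin{equation}\label{eq:toricmld}
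\mld(T\ni x,B)=\min\{A(v)\mid v\in N\cap\relint\sigma\}
+\codim\big(\overline x,\overline{O(\sigma)}\big).
\end{equation}

\subsection{Sylvester type sequences}
Induction on $j$ in \eqref{eq:u} gives
\begin{gather}
q\prod_{i=1}^j(u_{i,q}+1)=u_{j+1,q},\qquad
\sum_{i=1}^j\frac1{u_{i,q}+1}=\frac1q-\frac1{u_{j+1,q}},\label{eq:sum}\\
q^{2^j}\leq u_{j+1,q}<(q+1)^{2^j}.\label{eq:growth}
\end{gather}
In particular the integers $66,a_1,a_2,\dots$ are pairwise coprime, and
\begin{equation}\label{eq:P}
\sum_{i=1}^m\frac{66}{a_i}=1-\frac1{P_m},\qquad P_m\geq 66^{2^m-1}.
\end{equation}
Since $u_4=42$, we also have
\begin{equation}\label{eq:43}
u_{j+4}=u_{j+1,42}<43^{2^j}\qquad\text{for } j\geq0.
\end{equation}

The next inequality is known. We recall its proof, which is Soundararajan's
argument \cite{So05} (see also \cite{AKN15}).

\begin{lem}\label{sound}
Let $\beta_1\geq\dots\geq\beta_d>0$ be real numbers such that
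\begin{equation}\label{eq:ps}
\beta_1\cdots\beta_j\leq1-(\beta_1+\dots+\beta_j)\qquad\text{for }1\leq j\leq d.
\end{equation}
Then $\beta_1+\dots+\beta_j\leq1-1/u_{j+1}$ for $0\leq j\leq d$.
\end{lem}

\begin{proof}
Put $\gamma_i=1/(u_i+1)$. By \eqref{eq:sum} we must show that
$\sum_{i\leq j}\beta_i\leq\sum_{i\leq j}\gamma_i$. Suppose that $j\geq1$ is the
first index for which this fails. Then \eqref{eq:ps} and \eqref{eq:sum} give
$\beta_1\cdots\beta_j<\gamma_1\cdots\gamma_j$. Let $l\leq j$ be the largest
index with $\beta_l\cdots\beta_j\leq\gamma_l\cdots\gamma_j$. By the maximality
of $l$, all the sums $\sum_{i=l}^p\log(\gamma_i/\beta_i)$ with $l\leq p\leq j$
are non-negative. As the $\beta_i$ are non-increasing, summation by parts gives
\[
\sum_{i=l}^j(\gamma_i-\beta_i)\geq
\sum_{i=l}^j\beta_i\log\frac{\gamma_i}{\beta_i}\geq0 .
\]
Adding the inequality $\sum_{i<l}(\gamma_i-\beta_i)\geq0$, we get a
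contradiction.
\end{proof}

\subsection{Cyclic quotients of hypersurfaces}
Let $n\geq2$, and let $\mu_r$ act on $\A^{n+1}$, with coordinates
$\xi_0,\dots,\xi_n$, by weights $c_0,\dots,c_n$ which are coprime to $r$. The
action is then free away from the origin. Put
\[
N=\Z^{n+1}+\Z\cdot\tfrac1r(c_0,\dots,c_n),\qquad\sigma=\R_{\geq0}^{n+1}.
\]
For $v\in\sigma$ and a polynomial $f$, let $v(f)$ be the least $v$-weight of a
monomial of $f$. The following lemma is a form of the standard computation of
discrepancies of hyperquotient singularities, cf. \cite[\S 4]{Re87}.

\begin{lem}\label{hyper}
Let $f$ be an irreducible semi-invariant polynomial which is a sum of at least
two monomials with linearly independent exponent vectors. Assume that
$V=\{f=0\}$ is smooth away from the origin. Let $X=V/\mu_r$, let $o\in X$ be the
image of the origin, and put
\[
\ell(v)=|v|-v(f)\qquad\text{for }v\in\sigma .
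\]

(1) Let $0<\alpha\leq1$. If $\ell(v)\geq\alpha$ for all non-zero
$v\in N\cap\sigma$, then $a(E,X)\geq\alpha$ for every prime divisor $E$ over
$X$.

(2) Let $v\in N$ be a primitive vector in the interior of $\sigma$. If at least
two monomials of $f$ have $v$-weight $v(f)$, then there is a prime divisor $E$
over $X$ with center $o$ and $a(E,X)=\ell(v)$.
\end{lem}

\begin{proof}
The hypersurface $V$ is normal, and $\omega_V$ is generated by the residue of
$\eta=d\xi_0\wedge\dots\wedge d\xi_n/f$. The map $V\to X$ is \'etale away from
the origin, so the $r$-th power of this residue descends to a generator of
$\mathcal O_X(rK_X)$.

Choose a subdivision $\Sigma$ of $\sigma$ which is regular with respect to $N$,
such that $v\mapsto v(f)$ is linear on each cone. For (2), we also require that
the given vector spans a ray of $\Sigma$. Let $Y$ be the birational transform of
$X$ on the toric variety of $\Sigma$, and let $\pi\colon Y\to X$ be the induced
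morphism.

Take a maximal cone of $\Sigma$, with primitive generators $v_0,\dots,v_n$ and
dual coordinates $\zeta_0,\dots,\zeta_n$. There is a monomial $\chi$ of $f$ with
$v(\chi)=v(f)$ for all $v$ in this cone. On the corresponding chart, $Y$ is
defined by $g=f/\chi$. The polynomial $g$ is $1$ plus a sum of monomials in the
$\zeta_i$ with linearly independent exponent vectors. Its restriction to a torus
orbit has the same form. So this restriction is either the constant $1$ or a
function without critical points. Hence $Y$ is smooth, and the toric boundary
cuts out a reduced simple normal crossing divisor on $Y$.

Up to a non-zero constant, $\eta^{\otimes r}$ equals
\[
\prod_{i=0}^n\zeta_i^{\,r(\ell(v_i)-1)}\cdot
\Big(\frac{d\zeta_0\wedge\dots\wedge d\zeta_n}{g}\Big)^{\otimes r}.
\]
Taking residues along $Y$, we obtain
\[
K_Y+\sum_v(1-\ell(v))D_v|_Y=\pi^*K_X ,
\]
where $v$ runs over the primitive generators of the rays of $\Sigma$ and $D_v$
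is the toric divisor of $v$. Now (1) follows from \cite[Corollary 2.31]{KM98}.

In the situation of (2), the restriction of $g$ to the open orbit of $D_v$ has
at least two terms, so it has a zero. Thus $D_v\cap Y\neq\emptyset$. Since $v$
is an interior vector, $\pi$ maps $D_v\cap Y$ to $o$, and we may take for $E$
any component of $D_v\cap Y$.
\end{proof}

\section{Proofs of main results}

Throughout this section we write
\[
h=z_1^2+z_2^3+z_3^{11}+z_3z_4^{12},\qquad w=(33,22,6,5).
\]
Every monomial of $h$ has $w$-weight $66=|w|$, and the origin is the only
critical point of $h$.

\begin{lem}\label{k3}
For $p\in\R_{\geq0}^4$ we have $|p|\geq p(h)$. If equality holds, then $p=cw$
for some real number $c\geq0$.
\end{lem}

\begin{proof}
The identity
\[
|p|=\tfrac12(2p_1)+\tfrac13(3p_2)+\tfrac1{12}(11p_3)+\tfrac1{12}(p_3+12p_4)
\]
expresses $|p|$ as a convex combination, with positive coefficients, of the
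$p$-weights of the four monomials of $h$. Hence $|p|\geq p(h)$. Equality forces
the four weights to coincide, which means that $p$ is proportional to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtech}]
Write $P=P_m$ and $e=(e_0,\dots,e_k)$.

\emph{Step 1. The construction.} Let $\mu_r$ act on the affine space with
coordinates $z_1,\dots,z_4$, $x_1,\dots,x_m$, $y_0,\dots,y_k$ by the weights
\[
W=\Big(-e_0Pw;\ -\frac{66e_0P}{a_1},\dots,-\frac{66e_0P}{a_m};\
e_0P,\,e_1,\dots,e_k\Big).
\]
All entries of $W$ are integers coprime to $r$. The monomials of $h$ and the
monomials $x_i^{a_i}$ have weight $-66e_0P$. Choose integers $K_j\geq66r$ such
that each $y_j^{K_j}$ has this weight modulo $r$, and put
\[
f=h+\sum_{i=1}^m x_i^{a_i}+\sum_{j=0}^k y_j^{K_j},\qquad X=\{f=0\}/\mu_r .
\]
The origin is the only critical point of $f$, and $f$ satisfies the assumptions
of Lemma \ref{hyper}. The variety $X$ has dimension $m+k+4$ and is smooth away
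from the image $o$ of the origin. We use the notation $N,\sigma,\ell$ of Lemma
\ref{hyper}.

\emph{Step 2. We show that $\ell(v)\geq\alpha$ for every non-zero
$v\in N\cap\sigma$.} We may assume that $\ell(v)<1$. Write $v=(p;q;s)$ according
to the three groups of coordinates, and choose $\theta\in\frac1r\Z$ such that
$v-\theta W$ is an integer vector. We have
\[
\ell(v)=\big(|p|-v(f)\big)+|q|+|s| .
\]
Both $|p|$ and $v(f)$ are congruent to $-66\theta e_0P$ modulo $\Z$, and
$|p|\geq p(h)\geq v(f)$ by Lemma \ref{k3}. So $|p|-v(f)$ is a non-negative
integer, and it vanishes because $\ell(v)<1$. By Lemma \ref{k3} again,
\[
p=cw\quad\text{and}\quad v(f)=66c\qquad\text{for some }c\geq0 .
\]
The vector $(c+\theta e_0P)w$ is integral and $w$ is primitive, so
$c+\theta e_0P\in\Z$. It follows that $c+s_0$ and the numbers
$l_i=a_iq_i-66c$ are integers. They are all non-negative, since
$a_iq_i\geq v(f)$. By \eqref{eq:P},
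\begin{equation}\label{eq:ell}
\ell(v)=\Big(1-\frac1P\Big)c+s_0+\sum_{i=1}^m\frac{l_i}{a_i}+\sum_{j=1}^k s_j .
\end{equation}

If $c+s_0=0$, then $s_0=0$. This gives $\theta e_0P\in\Z$, and hence
$\theta\in\Z$. So $v$ is a non-zero integer vector with $p=0$, and
$\ell(v)=|q|+|s|\geq1$, a contradiction. If $c+s_0\geq2$, then
$\ell(v)\geq2(1-1/P)>1$, again a contradiction. Therefore $c+s_0=1$, and
\eqref{eq:ell} becomes
\[
\ell(v)=1-\frac cP+\sum_{i=1}^m\frac{l_i}{a_i}+\sum_{j=1}^k s_j .
\]
Since $c\leq1$, $a_i\leq P$ and $\ell(v)<1$, we conclude that $c>0$ and that all
the $l_i$ vanish.

Thus $q_i=66c/a_i$. Comparing $v$ with $\theta W$, we see that $a_i$ divides
$66(c+\theta e_0P)$ for each $i$. As $66,a_1,\dots,a_m$ are pairwise coprime,
$P$ divides $c+\theta e_0P$. Hence the vector
\[
\lambda=(1-c/P,\,s_1,\dots,s_k)
\]
is congruent to $\theta e$ modulo $\Z^{k+1}$, and so it belongs to $\Lambda$.
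Its first coordinate is not an integer, so $\theta\notin\Z$. Since the entries
of $W$ are coprime to $r$, no coordinate of $v$ is an integer. In particular
$s_0,\dots,s_k>0$ and $c<1$. Therefore $\lambda\in S$, and
$\ell(v)=|\lambda|\geq\alpha$.

\emph{Step 3. We show that the bound is attained.} Take $\lambda\in S$ with
$|\lambda|=\alpha$, and take $\theta\in\frac1r\Z$ with
$\lambda-\theta e\in\Z^{k+1}$. Put $c=P(1-\lambda_0)$. Then $0<c<1$ and
$c+\theta e_0P\in P\Z$. So
\[
v=\Big(cw;\ \frac{66c}{a_1},\dots,\frac{66c}{a_m};\
1-c,\,\lambda_1,\dots,\lambda_k\Big)
\]
differs from $\theta W$ by an integer vector, and it is a point of $N$ in the
interior of $\sigma$. Its coordinates are at least $1/r$, so
$v(y_j^{K_j})\geq66>66c$ for all $j$. All the other monomials of $f$ have
$v$-weight $66c$. Using \eqref{eq:P}, we find
\[
\ell(v)=\Big(1-\frac1P\Big)c+(1-c)+\sum_{j=1}^k\lambda_j=|\lambda|=\alpha .
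\]
The function $\ell$ is homogeneous and $\alpha>0$, so $v$ is primitive by Step
2. Lemma \ref{hyper} now shows that $X$ is klt and that
$\mld(X)=\mld(X\ni o)=\alpha$. The point $o$ is singular because $\alpha<1$.
\end{proof}

For Theorem \ref{thm2} we need a lattice $\Lambda$ for which $\alpha$ is very
close to $1$. In the next lemma we perturb a Sylvester type vector by tying each
large coordinate to a small one. The loop equations in \cite{ET23} use a similar
device. For $P=1$, $k=2$ and $t=3$, the formulas below give the singularity
$\frac1{13}(3,4,5)$.

\begin{lem}\label{lattice}
Let $m\geq1$ and $k\geq2$. There are integers $r,e_0,\dots,e_k$ satisfying the
assumptions of Theorem \ref{thmtech} such that
\[
\alpha=1-\frac1r\qquad\text{and}\qquad r>\frac{1}{165}\,P_m^{\,2^{k+1}-1}.
\]
\end{lem}

\begin{proof}
Write $P=P_m$. Put $b_j=u_{j,P}+1$ for $1\leq j\leq k-1$, and
\[
Q=u_{k,P}=Pb_1\cdots b_{k-1},\quad b_k=\frac{PQ}{b_1}+1,\quad
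L=Qb_k,\quad M=\frac L{b_1}+1 .
\]
Modulo $b_1=P+1$ we have $Q/b_1\equiv-1$ and $b_k\equiv2$, so $M\equiv-1$. As
$M$ is also coprime to $L/b_1$, it is coprime to $L$.

Put $\gamma_j=1/b_j$ for $j<k$ and $\gamma_k=(1-1/b_1)/b_k$. Each $\gamma_j$ is
at least $1/L$, and \eqref{eq:sum} gives
\[
\sum_{j=1}^k\gamma_j=\frac1P-\frac1Q+\frac P{b_1b_k}=\frac1P-\frac1L .
\]
Consider the following affine functions of $\lambda\in\R^{k+1}$:
\[
s=P\lambda_0-P+1,\qquad\varphi_1=b_1\lambda_1+\lambda_k,\qquad
\varphi_j=b_j\lambda_j+s\quad(2\leq j\leq k).
\]
We have $\lambda_0=1-1/P+s/P$ and
\[
\sum_{j=1}^k\gamma_j\varphi_j
=\sum_{j=1}^k\lambda_j+s\Big(\frac1P-\frac1L-\frac1{b_1}\Big).
\]
Since $M/L=1/b_1+1/L$, it follows that
\begin{equation}\label{eq:identity}
|\lambda|=1-\frac1L+\frac ML\,s+\sum_{j=1}^k\gamma_j(\varphi_j-1).
\end{equation}

Next we choose $r$. Note that $L$ is even and $L>165$. Let $g$ be the product of
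those primes among $3,5,11$ which do not divide $L$. If $g=1$, put $t=L-1$.
Otherwise, let $t$ be the largest power of $g$ not exceeding $L$. In both cases
$t$ is coprime to $L$ and divisible by $g$, and $L/165<t<L$. Put
\[
r=L+tM .
\]
Then $r$ is coprime to $L$ and to $t$, and hence to $330P$.

Let $\lambda^*$ be the point where $s=t/r$ and
$\varphi_1=\dots=\varphi_k=1$. Explicitly,
\[
\lambda_0^*=1-\frac{r-t}{Pr},\qquad
\lambda_1^*=\frac{1-\lambda_k^*}{b_1},\qquad
\lambda_j^*=\frac{r-t}{b_jr}\quad(2\leq j\leq k).
\]
By \eqref{eq:identity}, $|\lambda^*|=1-1/r$. Put $e_j=r\lambda^*_j$. The integer
$r-t=(L/b_1)(b_1+t)$ is coprime to $r$ and divisible by each of
$P,b_2,\dots,b_k$. So $e_0,e_2,\dots,e_k$ are integers coprime to $r$. Then
$e_1$ is an integer because $\sum e_j=r-1$, and it is coprime to $r$ because
$b_1e_1=r-e_k$. With these choices $\Lambda=\Z^{k+1}+\Z\lambda^*$, and
$\lambda^*\in S$.

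Now let $\lambda\in S$ satisfy $|\lambda|<1$. The functions $\varphi_j$ take
integer values on $\Lambda$, and $s,\varphi_1,\dots,\varphi_k$ are positive on
$S$. Since $\gamma_j\geq1/L$, the identity \eqref{eq:identity} forces
$\varphi_j(\lambda)=1$ for all $j$. Write $|\lambda|=1-i/r$ and
$s(\lambda)=t'/r$ with positive integers $i,t'$. Then \eqref{eq:identity} reads
$r=iL+t'M$, that is,
\[
(i-1)L=(t-t')M .
\]
So $t-t'$ is a non-negative multiple of $L$. As $t-t'<L$, we get $t'=t$ and
$i=1$. This proves that $\alpha=1-1/r$.

Finally, $Q=u_{k-1,Pb_1}$, so \eqref{eq:growth} gives
$Q^2\geq(Pb_1)^{2^{k-1}}\geq P^{2^k-2}b_1^2$. Hence
$L>PQ^2/b_1\geq P^{2^k-1}b_1$, and
\[
r>tM>\frac{L^2}{165\,b_1}>\frac{P^{2^{k+1}-1}}{165}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $n=m+k+4$ with $m,k\geq4$. By Theorem \ref{thmtech} and Lemma
\ref{lattice}, there is an $n$-dimensional klt variety $X$ with a single
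singular point $o$ such that $\mld(X)=\mld(X\ni o)=1-1/r$. By \eqref{eq:P} and
the inequality $165<66^2$,
\[
r>66^{(2^m-1)(2^{k+1}-1)-2}=66^{\kappa\cdot2^{n-3}},
\]
where
\[
\kappa=(1-2^{-m})(1-2^{-k-1})-2^{-m-k}.
\]
We have $66^9>2.3\cdot10^{16}>43^{10}$, and $u_{n+1}<43^{2^{n-3}}$ by
\eqref{eq:43}. Therefore
\[
r>u_{n+1}^{10\kappa/9}.
\]
The number $\kappa$ increases with $m$ and $k$. For $m=k=4$ it equals
$463/512>9/10$, so $r>u_{n+1}$ in all cases. If $n\geq19$, we can take $m\geq8$
and $k\geq7$. Then $\kappa\geq65023/65536>99/100$, and $r>u_{n+1}^{11/10}$.
\end{proof}

It remains to restrict the toric values near $1$. The first part of the next
lemma adapts Averkov's product-sum inequalities for lattice simplices
\cite{Av12,AKN15}. The second part is an effective form of the approximation
argument of \cite{Bo97,Am09}.

\begin{lem}\label{toric}
Let $(T,B)$ be a toric pair of dimension at most $n$ with standard coefficients.
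Let $x\in T$ be a point such that $\mld(T\ni x,B)=1-\delta$ with $0<\delta<1$.
Then

(1) $\delta\geq1/u_{n+1}$;

(2) if $\delta\leq1/(2u_n)$, then the denominator of $\delta$ is at most
$(2u_n)^n$.
\end{lem}

By \eqref{eq:sum}, equality holds in (1) at the origin of $\A^n$ when the $i$-th
coordinate hyperplane has coefficient $1-1/(u_i+1)$.

\begin{proof}
We use the notation of \eqref{eq:toricmld}. Since $1-\delta<1$, the codimension
term there vanishes. So there is $v\in N\cap\relint\sigma$ which minimizes $A$
on this set and satisfies $A(v)=1-\delta$. As the coefficients of $B$ are
standard, every ray of $\sigma$ contains a lattice point where $A=1$. By
Carath\'eodory's theorem there are linearly independent points
$\rho_1,\dots,\rho_d$ among these, with $d\leq n$, such that
\[
v=\sum_{i=1}^d\beta_i\rho_i,\qquad\beta_1\geq\dots\geq\beta_d>0,\qquad
\sum_{i=1}^d\beta_i=1-\delta .
\]
No proper face of $\sigma$ contains all the $\rho_i$, so every combination of
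them with positive coefficients lies in $\relint\sigma$. Thus
\begin{equation}\label{eq:min}
A(v')\geq1-\delta\qquad\text{for all }
v'\in N\cap\textstyle\sum_{i=1}^d\R_{>0}\,\rho_i .
\end{equation}

We claim that the $\beta_i$ satisfy \eqref{eq:ps}. Suppose that the inequality
fails for some $j$. The linear endomorphism of $\R^j$ given by
\[
\nu\longmapsto(\nu_1-|\nu|\beta_1,\dots,\nu_j-|\nu|\beta_j)
\]
has determinant $1-(\beta_1+\dots+\beta_j)$, which is positive and smaller than
$\beta_1\cdots\beta_j$. By Minkowski's convex body theorem there is a non-zero
$\nu\in\Z^j$ such that, with $\tau=\nu_1+\dots+\nu_j$,
\[
-\beta_i<\nu_i-\tau\beta_i<\beta_i\qquad\text{for }1\leq i\leq j .
\]
We have $\tau\neq0$ because each $\beta_i<1$. Replacing $\nu$ by $-\nu$ if
necessary, we may assume that $\tau>0$. The lattice point
$v'=(\tau+1)v-\sum_{i\leq j}\nu_i\rho_i$ is a combination of
$\rho_1,\dots,\rho_d$ with positive coefficients, and
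\[
A(v')=1-(\tau+1)\delta<1-\delta .
\]
This contradicts \eqref{eq:min}, and the claim follows.

Applying Lemma \ref{sound} with $j=d$ and with $j=d-1$, we obtain
\[
\delta\geq\frac1{u_{d+1}}\geq\frac1{u_{n+1}},\qquad
\beta_d+\delta\geq\frac1{u_d}\geq\frac1{u_n}.
\]
The first inequality is (1). Assume now that $\delta\leq1/(2u_n)$. The second
inequality then gives $\beta_i\geq1/(2u_n)$ for all $i$. By Dirichlet's
approximation theorem there are integers $p_1,\dots,p_d$ and
$1\leq q\leq(2u_n)^d$ such that
\[
-\frac1{2u_n}<q\beta_i-p_i<\frac1{2u_n}\qquad\text{for }1\leq i\leq d .
\]
So \eqref{eq:min} applies to both of the lattice points
$v\pm(qv-\sum p_i\rho_i)$. Hence $A(qv-\sum p_i\rho_i)=0$, that is,
$q(1-\delta)=\sum p_i$. Therefore $q\delta$ is an integer, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $m=n-4\geq4$ and $P=P_m$. By \eqref{eq:P} and \eqref{eq:43},
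\[
\frac P{u_n}>\frac1{66}\Big(\frac{66}{43}\Big)^{2^m}
>\frac1{66}\Big(\frac32\Big)^{16}>2 .
\]
Let $r>P$ be a prime, and apply Theorem \ref{thmtech} with $k=0$ and $e_0=-1$.
(For $n=8$ and $K_0=67r-66$, this gives Example \ref{exa}.) Here
$\Lambda=\frac1r\Z$, and its least element larger than $1-1/P$ is
\[
\alpha_r=1-\frac{\lfloor r/P\rfloor}r<1 .
\]
So $\alpha_r$ has property (1).

The denominator of $\alpha_r$ is exactly $r$, and
$0<1-\alpha_r<1/P<1/(2u_n)$. By Lemma \ref{toric}(2), $\alpha_r$ has property
(2) as soon as $r>(2u_n)^n$. Different primes $r$ give different numbers
$\alpha_r$, so we obtain infinitely many values.
\end{proof}

\end{document}
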